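\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prof}{\textsc{ProfileOFL}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\nerr}{n_{\mathrm{err}}}
\newcommand{\nout}{n_{\mathrm{out}}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}\ }

\title{Online Facility Location with Predictions:\\ Optimal Bounds for Every Error Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Online Facility Location when each demand comes with a prediction of the facility that should serve it. Fotakis, Gergatsouli, Gouleakis, Patris and Tolias determined the best competitive ratio in terms of the total and the maximum prediction error, using a randomized algorithm for uniform opening costs. We determine the best achievable cost, up to an absolute constant, for \emph{every} multiset of assignment distances and prediction errors. A single deterministic algorithm attains it for arbitrary opening costs, and a matching lower bound holds for randomized algorithms that know the multiset in advance. Our guarantee implies the earlier one, and it is constant on instances where the earlier one is $\Theta(\log n/\log\log n)$. The characterization extends to lists of $K$ predictions that are reliable only with probability $\eps$. In particular, if each prediction is correct with probability $\eps$, the optimal competitive ratio is $\Theta(1+\log(1/\eps))$, where the previous upper bound was $O(1/\eps)$.
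\end{abstract}

\section{Introduction}

An online algorithm commits to each decision before it sees the rest of the input, and its competitive ratio compares its cost with that of the best solution in hindsight. This worst-case measure is often driven by inputs that a learned model could anticipate. A \emph{learning-augmented} algorithm \cite{LV21} receives the predictions of such a model along with the input. One asks for a small ratio when the predictions are right (\emph{consistency}), for the classical ratio when they are arbitrary (\emph{robustness}), and for a guarantee that moves between the two as the error grows.

The last requirement is usually stated after aggregating the individual errors into one or two numbers. A bound can be tight for these numbers and still be loose for many of the error sequences that produce them. We show that for facility location no aggregation is needed.

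\head{Online Facility Location.}
In Online Facility Location (OFL), $n$ demands appear one after another in a metric space. The algorithm may open facilities at any time, and it must connect each demand to an open facility immediately. It pays the opening costs and the connection distances. The problem is due to Meyerson \cite{Mey01}, and Fotakis \cite{Fot08} showed that its competitive ratio is $\Theta(\log n/\log\log n)$.

\head{Online Facility Location with Predictions.}
Suppose that each demand carries a guess of the optimal facility that serves it. The error of the guess is its distance from that facility. Let $\eta_1$ be the sum of the errors, $\eta_\infty$ the largest error, and $\opt$ the optimal cost, and put $N=\min\{n\eta_\infty/\opt,\,n\}$. Jiang et al.\ \cite{JLLTZ22} gave a randomized $O(\max\{1,\log N\})$-competitive algorithm for arbitrary opening costs. For uniform costs, Fotakis et al.\ \cite{FGGPT25} gave a randomized algorithm whose ratio is constant for bounded $N$ and otherwise
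\begin{equation}\label{eq:old}
O\!\left(\frac{\log N}{\log\big(\max\{\opt/\eta_1,1\}\cdot\log N\big)}\right).
\end{equation}
They also proved that no better function of $n$, $\eta_1/\opt$ and $\eta_\infty/\opt$ is possible.

Two other models keep the form of the predictions and change the promise about them. In the model of Gupta et al.\ \cite{GPSS22}, each prediction is correct with probability $\eps$ and arbitrary otherwise, and they obtain the ratio $O(1/\eps)$. In the model of Anand et al.\ \cite{AGKP22}, each demand has $K$ predictions, and they give a fractional algorithm that is $O(\log(K+1))$-competitive against the best selection of one prediction per demand. Lattanzi, Panigrahi and Svensson \cite{LPS26} round fractional solutions online. They lose a constant factor for uniform costs and, using randomization, a factor $O(\log\log\Delta)$ for non-uniform costs, where $\Delta$ is the aspect ratio.

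\subsection{Motivation and Contribution}\label{sec:contribution}

Consider an instance in which $\sqrt n$ predictions have error $\opt/(2\sqrt n)$ and the others have error $\opt/(2n)$. Here \eqref{eq:old} is $\Theta(\log n/\log\log n)$, the same as without predictions. Yet a constant ratio is achievable on such instances, because the errors occupy only two scales. The lower bound of \cite{FGGPT25} needs errors that are spread over many scales, and $\eta_1$ and $\eta_\infty$ do not detect the difference. This raises the question of which error sequences are actually hard.

We answer it in a model that includes the three above. Demand $v_t$ comes with a list of at most $K$ predicted points. Fix any \emph{reference solution}, such as an optimal one. It serves $v_t$ by a center $c_t$ at distance $a_t$, and it pays $f_c$ to open center $c$. We suppose that with probability at least $\eps$, given the past, some point of the list lies within distance $e_t$ of $c_t$. Put
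\[
k=1+\lfloor\log_2(K/\eps)\rfloor .
\]
The model of \cite{FGGPT25,JLLTZ22} is the case $K=\eps=k=1$, in which $e_t$ is simply the error of the $t$-th prediction.

The \emph{profile} of a center $c$ consists of $f_c$ and the multiset of pairs $(a_t,e_t)$ with $c_t=c$. The profile of the instance is the collection of the profiles of its centers. For a finite set $R$ of nonnegative radii, let $\up{x}{R}$ be the least element of $R$ that is at least $x$, or $\infty$ if there is none. Define
\begin{equation}\label{eq:phi}
\Phi_k(c)=\sum_{t:\,c_t=c}a_t+\min_{R,R'}\Big\{f_c\big(|R|+k|R'|\big)+\sum_{t:\,c_t=c}\min\big\{\up{a_t}{R},\up{e_t}{R'}\big\}\Big\},
\qquad \Phi_k=\sum_c\Phi_k(c).
\end{equation}
Thus one may buy radii for the demands at price $f_c$ each, and radii for the predictions at price $kf_c$ each. Every request then pays the smallest purchased radius that covers it.

\begin{theorem}[Upper Bound]\label{thm:upper}
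There is a deterministic online algorithm for arbitrary opening costs such that $\E[\alg]=O(\Phi_k)$ for every reference solution. The algorithm is not given $n$, $K$, $\eps$ or the profile. The hidden constant is absolute, and the expectation is over the predictions only.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Fix $K$, $\eps$, any profile, and any randomized online algorithm, which may depend on all three. There is an instance with this profile in which the reference solution is optimal and $\E[\alg]\ge\Phi_k/9$.
\end{theorem}

If all centers have the same cost $f$ and every $a_t$ is at most $f$, the lower bound also holds when a facility can be opened anywhere at cost $f$. The reference solution is then optimal up to a factor of $2$.

In the example above, taking $R=\emptyset$ and letting $R'$ consist of the two error values gives $\Phi_1\le3\,\opt$. Other choices of radii give the following closed form. Write $\log^+x=\log_2\max\{x,1\}$ and $\lambda(x)=1+\log^+x/\log_2(4+\log^+x)$.

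\begin{corollary}[Competitive Ratio]\label{cor:ratio}
Take an optimal reference solution and set aside any $\nout\ge0$ requests as outliers. Among the remaining requests, let $\nerr$ be the number with $e_t>0$, and let $\eta_1$ and $\eta_\infty$ be the sum and the maximum of the $e_t$. Put
\[
L=\log^+\!\big(\nerr\cdot\min\{\eta_\infty/\opt,\,1\}\big),\qquad b=\log^+(\opt/\eta_1).
\]
The algorithm of Theorem~\ref{thm:upper} has competitive ratio
\begin{equation}\label{eq:new}
O\!\left(\min\left\{\lambda(n),\ \ k+\lambda(\nout)+\frac{L}{\log_2(4+L)+b/k}\right\}\right),
\end{equation}
where the fraction is $0$ if $\nerr=0$.
\end{corollary}

The joint dependence on $k$, $L$ and $b$ is optimal (Corollary~\ref{cor:tight}). These results improve on earlier work in three settings.
\begin{enumerate}
\item \emph{One prediction per demand.} For $k=1$ and $\nout=0$, \eqref{eq:new} is \eqref{eq:old} with $n$ replaced by the number of inexact predictions. It now holds deterministically and for arbitrary opening costs, where the previous bound was the $O(\log N)$ of \cite{JLLTZ22}. As the example shows, Theorem~\ref{thm:upper} can be stronger than \eqref{eq:old} by a factor of order $\log n/\log\log n$.
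\item \emph{Predictions that are correct with probability $\eps$.} The ratio drops from $O(1/\eps)$ \cite{GPSS22} to $O(1+\log(1/\eps))$, which is tight.
\item \emph{Lists of $K$ predictions.} Any selection of one predicted facility per demand is a reference solution with $e_t=0$. We are therefore $O(\log(K+1))$-competitive against the best selection, integrally and deterministically, with no dependence on $\Delta$. This comparison with \cite{LPS26} is for integral predictions, and it uses our standing assumption that the sites and their costs are known in advance.
\end{enumerate}
The constant in Theorem~\ref{thm:upper} is large, and we have not optimized it. Section~\ref{sec:combine} shows how to obtain consistency $1+\delta$ in the single-prediction model at the price of a factor $O(1/\delta)$.

\head{Techniques.}
The algorithm keeps a mass distribution that records where a center may be. Each request multiplies the mass near its demand and adds fresh mass at the demand and at the predictions. This type of update comes from online set cover \cite{AAABN09} and from its version with suggestions in \cite{AGKP22}. A rounding step opens a facility near every ball of large mass. Its guarantee, Lemma~\ref{lem:round}, is a version of the uniform-cost rounding theorem of \cite{LPS26}, and we give a short self-contained proof by counting pairs. Opening costs are grouped by powers of two, as in \cite{Mey01}. We send each request to a single cost class, so that only uniform-cost rounding is needed.

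The main step of the analysis bounds the total cost of all requests that a given radius covers but that cost much more than that radius. The bound holds for all centers and radii simultaneously, which is why the radii in \eqref{eq:phi} can be chosen in hindsight. The lower bound uses the hidden random path of \cite{Fot08}, as do those of \cite{JLLTZ22,FGGPT25}. Its new ingredient is a greedy procedure that extracts, from an arbitrary profile, both a hard instance and a choice of radii of the same value.

\subsection{Other Related Work}

\noindent\textbf{Learning-Augmented Facility Location.}
Jiang et al.\ \cite{JLLTZ22} also discuss a variant of $\eta_\infty$ that ignores outliers. Several papers assume that the advice is available before the first demand. It may be a family of suggested facility sets \cite{ACLPR21}, a predicted solution \cite{APT23}, a predicted set of demands \cite{APT22}, or a random sample of the demands \cite{AFGS22,HKLNP26}. Their error measures are of a different kind, and we do not claim to subsume their bounds.

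\head{Online Facility Location.}
Constant ratios are possible without predictions when the demands arrive in random order \cite{Mey01}. See \cite{HJ26,PT26} for recent improvements of the constants, and \cite{GLR26} for randomly ordered batches. In this paper the order is adversarial.

\section{Model and Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
Let $(M,d)$ be a metric space. We write $d(x,U)=\min_{u\in U}d(x,u)$, with $d(x,\emptyset)=\infty$, and $B(x,r)=\{u:d(x,u)\le r\}$. For a finitely supported $y:M\to\mathbb R_{\ge0}$, let $y(U)=\sum_{u\in U}y(u)$ and $\|y\|=y(M)$. All logarithms are binary.

\head{Online Facility Location.}
A nonempty set $S\subseteq M$ of \emph{sites} and opening costs $f_z>0$, $z\in S$, are known in advance. Costs are \emph{uniform} if $S=M$ and all $f_z$ are equal. We take $M$ to be finite, so that minima are attained and the algorithm uses polynomially many arithmetic operations. For uniform costs the cost bounds hold, with the same proofs, in any metric space.

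At step $t$ the algorithm receives a \emph{request} $(v_t,P_t)$, where $v_t\in M$ is the demand and $P_t\subseteq M$ is a list with $1\le|P_t|\le K$. It may add sites to its set $F$ of open facilities, and it assigns $v_t$ irrevocably to a member of $F$. The sum of its opening costs and assignment distances is $\alg$.

\head{Predictions.}
The demand sequence is fixed, and the lists may be random. A reference solution is a fixed sequence of sites $c_1,\dots,c_n$, whose distinct members are its \emph{centers}. Its cost is $\sum_cf_c+\sum_ta_t$, where $a_t=d(v_t,c_t)$. We say that request $t$ is \emph{mapped} to $c_t$. The errors $e_t\ge0$ are any fixed numbers such that, almost surely,
\begin{equation}\label{eq:promise}
\Pr\big[d(c_t,P_t)\le e_t\ \big|\ P_1,\dots,P_{t-1}\big]\ge\eps,
\end{equation}
where $0<\eps\le1$. For deterministic lists one can take $\eps=1$ and $e_t=d(c_t,P_t)$. If each prediction is independently correct with probability $\eps$, and is otherwise chosen by an adversary who sees the past, one can take $e_t=0$. Note that $2^{k-1}\le K/\eps<2^k$. The minimum in \eqref{eq:phi} is attained, since it suffices to use radii that occur among the $a_t$ and $e_t$.

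\head{Competitive Ratio.}
$\opt$ is the least cost of a reference solution. The competitive ratio on a class of instances is the supremum of $\E[\alg]/\opt$ over that class.

\section{ProfileOFL: Facility Location for Every Error Profile}\label{sec:algo}

For $j\in\mathbb Z$, let $S_j=\{z\in S:f_z\le2^j\}$. For each \emph{class} $j$ the algorithm keeps a mass function $y_j$, initially zero, and a set $Q_j\subseteq M$ of \emph{markers}, initially empty. Every marker in $Q_j$ has an open facility at a nearest site of $S_j$. We write
\[
N(x,Q)=\{u\in M:\ 6\,d(x,u)<d(x,Q)\}
\]
for the set of points that are much closer to $x$ than any marker is. Let $\mu_t$ be the probability distribution that puts mass $1/2$ on $v_t$ and spreads mass $1/2$ evenly over $P_t$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm \prof.} On request $(v_t,P_t)$:
\begin{enumerate}
\item Let $z\in S$ minimize $f_z+d(v_t,z)$. The \emph{charge} of the request is
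\[
\alpha_t=\min\{d(v_t,F),\ f_z+d(v_t,z)\}.
\]
If $\alpha_t<d(v_t,F)$, open $z$. Assign $v_t$ to a nearest open facility.
\item If $d(v_t,S)>\alpha_t/4$, the request has no class and the step ends. Otherwise its \emph{class} is the least $j$ with $d(v_t,S_j)\le\alpha_t/4$, and its \emph{weight} is $w_t=\alpha_t/2^{j+1}$.
\item Multiply $y_j(u)$ by $1+w_t$ for every $u\in N(v_t,Q_j)$. Then add $w_t\mu_t$ to $y_j$.
\item While some $x\in M$ has $y_j(N(x,Q_j))\ge1$, do the following. Let $X$ be the set of points of $N(x,Q_j)$ with positive mass. Choose $q\in X$ that maximizes
\[
\sigma(q)=\sum_{u,u'\in X:\ d(u,q)\le d(u,u')}y_j(u)\,y_j(u').
\]
Add $q$ to $Q_j$, and open a site of $S_j$ nearest to $q$ if it is not yet open.
\end{enumerate}
\end{minipage}}
\medskip

Ties are broken by a fixed rule. The loop in line 4 terminates, because $N(x,Q_j)$ contains no marker and so each iteration marks a new point of positive mass. Hence, at the start of every step,
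\begin{equation}\label{eq:inv}
y_j(N(x,Q_j))<1\qquad\text{for all }x\in M\text{ and }j\in\mathbb Z.
\end{equation}
A request of class $j$ has $\alpha_t\le2^j+d(v_t,S_j)\le2^j+\alpha_t/4$, so $w_t\le2/3<1$. By \eqref{eq:inv}, line 3 increases $\|y_j\|$ by at most $2w_t<2$. The charge, the class and the weight of request $t$ do not depend on $P_t$.

\subsection{Main Properties}

We first show that the markers are paid for by the mass. It follows that the cost of \prof\ is proportional to the sum of the charges.

\begin{lemma}[Rounding Lemma]\label{lem:round}
For every class $j$, at all times, $|Q_j|\le32\|y_j\|$.
\end{lemma}

\begin{proof}
We omit the index $j$. Consider an iteration of line 4, and let $Q$ be the set of markers just before it. We claim that
\begin{equation}\label{eq:close}
d(u,u')<\tfrac25\,d(u,Q)\qquad\text{for all }u,u'\in X.
\end{equation}
This is trivial if $Q=\emptyset$. Otherwise it follows from $d(u,u')<d(x,Q)/3$ and $d(u,Q)>5d(x,Q)/6$.

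Next, draw $u,u',q$ independently from $X$, with probabilities proportional to $y$. Since $u'$ and $q$ are exchangeable, $d(u,q)\le d(u,u')$ holds with probability at least $1/2$. The chosen marker therefore satisfies $\sigma(q)\ge y(X)^2/2$.

Call the mass added at one point during one step an \emph{atom}. An atom $g$ has a location $x_g$, a mass $y_g$ and a step $\tau_g$. The atoms \emph{of an iteration} are those that exist at that time and are located in $X$. Such an atom is \emph{fresh} if it was not an atom of any earlier iteration.

An atom is fresh at most once, and $y(X)\ge1$ in every iteration. So there are at most $8\|y\|$ iterations in which the fresh atoms have total mass at least $y(X)/8$.

Consider any other iteration. Give an ordered pair $(g,h)$ of its atoms, with $g=h$ allowed, the value $y_gy_h$. The pairs that contain a fresh atom have total value at most $(1-(7/8)^2)\,y(X)^2=\frac{15}{64}y(X)^2$. We \emph{bill} the iteration to the pairs $(g,h)$ of non-fresh atoms with $d(x_g,q)\le d(x_g,x_h)$. Their total value is at least
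\[
\sigma(q)-\tfrac{15}{64}\,y(X)^2\ \ge\ \tfrac{17}{64}\,y(X)^2\ >\ \tfrac14 .
\]
Once $(g,h)$ is billed, $d(x_g,Q)\le d(x_g,x_h)$ holds forever. By \eqref{eq:close}, $g$ and $h$ are never again atoms of the same iteration. So each ordered pair is billed at most once.

It remains to bound the total value of the billed pairs. Suppose that $(g,h)$ or $(h,g)$ is billed, and that $\tau_h\le\tau_g$. Let $Q$ be the marker set just before the billed iteration. Since $g$ is not fresh, it was an atom of an earlier iteration, which started with a marker set $Q'$ and added a marker $q'\in Q$. Let $Q^0\subseteq Q'$ be the marker set at the start of step $\tau_g$. Applying \eqref{eq:close} to both iterations gives
\[
d(x_g,x_h)<\tfrac25\,d(x_g,Q)\le\tfrac25\,d(x_g,q')<\tfrac4{25}\,d(x_g,Q')\le\tfrac16\,d(x_g,Q^0).
\]
Thus $x_h\in N(x_g,Q^0)$. By \eqref{eq:inv}, this set had mass less than $1$ at the start of step $\tau_g$, and that step added mass less than $2$. For a given $g$, the possible atoms $h$ therefore have total mass at most $3$. The billed pairs have total value at most $2\cdot3\|y\|$, so at most $24\|y\|$ iterations are billed. Adding the two counts proves the lemma.
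\end{proof}

\begin{lemma}\label{lem:charges}
$\alg\le33\sum_t\alpha_t$.
\end{lemma}

\begin{proof}
Line 1 costs at most $\alpha_t$. A request of class $j$ adds mass at most $2w_t=\alpha_t/2^j$ to $y_j$, and each marker in $Q_j$ costs at most $2^j$. By Lemma~\ref{lem:round}, line 4 costs at most $\sum_j32\cdot2^j\|y_j\|\le32\sum_t\alpha_t$ in total.
\end{proof}

The next lemma says that a request with a large charge multiplies all the mass near its center.

\begin{lemma}[Growth Lemma]\label{lem:growth}
Let request $t$ be mapped to $c$, let $r\ge0$, and suppose that $\alpha_t>16(a_t+r)$. Then $t$ has a class $j\le\lceil\log f_c\rceil$. Moreover, the values $Y$ and $Y'$ of $y_j(B(c,r))$ before and after step $t$ satisfy
\[
Y<1\qquad\text{and}\qquad Y'=(1+w_t)Y+w_t\,\mu_t(B(c,r))\le3 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $d(v_t,c)\le\alpha_t/4$ and $c\in S_{\lceil\log f_c\rceil}$. Consider $F$ and $Q_j$ at the start of step $t$. For each $q\in Q_j$, a site of $S_j$ nearest to $q$ is open, and so
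\[
\alpha_t\le d(v_t,F)\le d(v_t,q)+d(q,S_j)\le2d(v_t,q)+d(v_t,S_j)\le2d(v_t,q)+\alpha_t/4 .
\]
Hence $d(v_t,Q_j)\ge3\alpha_t/8$. Every $u\in B(c,r)$ has $6\,d(v_t,u)\le6(a_t+r)<3\alpha_t/8$, so $B(c,r)\subseteq N(v_t,Q_j)$. The remaining claims follow from \eqref{eq:inv}, line 3 and $w_t<1$.
\end{proof}

\subsection{The Price of a Radius}

We now account for the two prices in \eqref{eq:phi}. Throughout this subsection we fix a center $c$ and a class $j$, and consider only requests of class $j$ that are mapped to $c$. Other requests can only increase $y_j$, which never hurts the arguments.

\begin{lemma}[Demand Radii]\label{lem:demand}
For every $r\ge0$, the requests with $a_t\le r$ and $\alpha_t>32r$ have total weight at most $3$.
\end{lemma}

\begin{proof}
Each such request satisfies the hypothesis of Lemma~\ref{lem:growth}. It adds at least $w_t/2$ to $y_j(B(c,r))$, because $v_t\in B(c,r)$. This mass is still below $1$ when the last of these requests arrives. So the earlier ones have total weight at most $2$, and the last has weight at most $1$.
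\end{proof}

For a prediction radius, the idea is that the mass near $c$ grows exponentially from a seed of order $2^{-k}$. With random lists the seed may arrive only after many requests. We therefore treat the requests of large weight separately, using their demands.

\begin{lemma}[Prediction Radii]\label{lem:pred}
For every $r\ge0$, the requests with $e_t\le r$ and $\alpha_t>64(a_t+r)$ have expected total weight at most $10k$.
\end{lemma}

\begin{proof}
Let $\theta=2^{-k-1}$. Call one of these requests \emph{heavy} if $w_t>\theta$, and \emph{light} otherwise.

\head{Heavy Requests.}
A heavy request has $2^{-i-1}<w_t\le2^{-i}$ for some $i\in\{0,\dots,k\}$. Equivalently, $2^{j-i}<\alpha_t\le2^{j-i+1}$. With $r_i=2^{j-i-5}$ we get $a_t<\alpha_t/64\le r_i$ and $\alpha_t>32r_i$. Applying Lemma~\ref{lem:demand} to $r_0,\dots,r_k$ bounds the total weight of the heavy requests by $3(k+1)$.

\head{Light Requests.}
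Let $T$ be the set of light requests, and let $B=B(c,r)$. The potential $\Psi=\log(y_j(B)+\theta)$ starts at $\log\theta$ and never decreases. For $t\in T$, let $Y$ be the value of $y_j(B)$ before step $t$. By Lemma~\ref{lem:growth}, this step increases $\Psi$ by $\log(1+\xi_t)$, where
\[
\xi_t=w_t\,\frac{Y+\mu_t(B)}{Y+\theta}\ \le\ w_t\,\frac{Y+1}{Y+\theta}\ \le\ \frac{w_t}{\theta}\ \le\ 1 .
\]
Since $\log(1+\xi)\ge\xi$ on $[0,1]$, the increase is at least $\xi_t$. After the last request of $T$ we have $y_j(B)\le3$. Thus, for every realization of the lists,
\[
\sum_{t\in T}\xi_t\le\log(1+3/\theta)\le k+3 .
\]
The lists $P_1,\dots,P_{t-1}$ determine whether $t\in T$, and they determine $w_t$ and $Y$. If $t\in T$, then $e_t\le r$, and \eqref{eq:promise} gives
\[
\E[\mu_t(B)\mid P_1,\dots,P_{t-1}]\ge\frac{\eps}{2K}\ge\theta .
\]
Hence $\E[\xi_t\mid P_1,\dots,P_{t-1}]\ge w_t$ on the event $t\in T$. Summing over $t$ yields $\E\sum_{t\in T}w_t\le k+3$.

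The two bounds add up to $4k+6\le10k$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:upper}}

Fix a center $c$ and sets $R,R'$ that attain the minimum in \eqref{eq:phi}. For a request $t$ mapped to $c$, let $\rho_t=\min\{\up{a_t}{R},\up{e_t}{R'}\}$. Call $t$ \emph{expensive} if $\alpha_t>64(a_t+\rho_t)$.

By Lemma~\ref{lem:growth}, an expensive request has a class $j\le\lceil\log f_c\rceil$. If $\rho_t=\up{a_t}{R}$, it is counted by Lemma~\ref{lem:demand} for the radius $\rho_t\in R$. Otherwise it is counted by Lemma~\ref{lem:pred} for the radius $\rho_t\in R'$. The expensive requests of each class therefore have expected total weight at most $3|R|+10k|R'|$.

A request of class $j$ has $\alpha_t=2^{j+1}w_t$, and $\sum_{j\le\lceil\log f_c\rceil}2^{j+1}\le8f_c$. Consequently,
\[
\E\sum_{t:\,c_t=c}\alpha_t\ \le\ 64\sum_{t:\,c_t=c}(a_t+\rho_t)+8f_c\big(3|R|+10k|R'|\big)\ \le\ 80\,\Phi_k(c).
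\]
Summing over the centers and applying Lemma~\ref{lem:charges} gives $\E[\alg]\le2640\,\Phi_k$. \qed

\section{Competitive Ratio, Robustness and Consistency}\label{sec:ratio}

\subsection{The Proof of Corollary~\ref{cor:ratio}}

We use the same sets $R,R'$ for all centers of the optimal solution. Its opening cost and its assignment cost are each at most $\opt$, so
\begin{equation}\label{eq:global}
\Phi_k\le\big(1+|R|+k|R'|\big)\,\opt+\sum_t\min\big\{\up{a_t}{R},\up{e_t}{R'}\big\}.
\end{equation}
Adding radii cannot increase the last sum. We may therefore choose radii for different groups of requests separately and take their union. As in \cite{Fot08,FGGPT25}, we use geometric progressions.

\begin{lemma}\label{lem:grid}
Let $H>0$ and $0<\gamma\le1$. Let $x_1,\dots,x_p\in[0,H]$ have sum at most $\gamma\,\opt$, and let $L\ge\log^+(pH/\opt)$. There is a set $G$ of radii with
\[
|G|+\frac1\opt\sum_i\up{x_i}{G}=O\!\left(1+\frac{L}{\log(4+L/\gamma)}\right).
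\]
\end{lemma}

\begin{proof}
Put $m=\sqrt{4+L/\gamma}$, $s=\lceil L/\log m\rceil$ and $G=\{Hm^{-i}:0\le i\le s\}$. Then $|G|\le2+2L/\log(4+L/\gamma)$. For $x\in[0,H]$ we have $\up{x}{G}\le mx+Hm^{-s}$, and $pHm^{-s}\le pH2^{-L}\le\opt$. Hence
\[
\frac1\opt\sum_i\up{x_i}{G}\le m\gamma+1\le3+\sqrt{L\gamma}.
\]
If $L\le\gamma$, then $\sqrt{L\gamma}\le1$. Otherwise $\sqrt{L\gamma}=L/\sqrt{L/\gamma}\le3L/\log(4+L/\gamma)$, because $\log(4+z)\le3\sqrt z$ for $z\ge1$.
\end{proof}

\head{Robustness and Outliers.}
Apply Lemma~\ref{lem:grid}, with $H=\opt$ and $\gamma=1$, to the distances $a_t$ of any $p$ requests, and add $G$ to $R$. These radii and requests contribute $O(\lambda(p))\,\opt$ to \eqref{eq:global}. Taking all $n$ requests and $R'=\emptyset$ proves the bound $O(\lambda(n))$. For the other bound in \eqref{eq:new}, we treat the $\nout$ outliers in this way.

\head{Exact Predictions.}
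Add $0$ to $R'$. This contributes $k\,\opt$, and the requests with $e_t=0$ then contribute nothing to the last sum.

\head{Inexact Predictions.}
Suppose that $\nerr>0$ requests remain, and let $H=\min\{\eta_\infty,\opt\}$. There are two cases.

First suppose that $L<1$ or $b/k\le\log(4+L)$. Add $H$ to $R'$. If a remaining request has $a_t>H$, then $H=\eta_\infty$, since $a_t\le\opt$. Such a request contributes at most $\up{e_t}{R'}\le H<a_t$, so together they contribute at most $\opt$. For the other remaining requests, apply Lemma~\ref{lem:grid} to the $a_t$ with $\gamma=1$, and add $G$ to $R$. The total contribution is $O(k+L/\log(4+L))\,\opt$. In the present case this is within the bound \eqref{eq:new}.

Now suppose that $L\ge1$ and $b/k>\log(4+L)$. Then $b>0$, so $\eta_1=2^{-b}\opt$ and $H=\eta_\infty$. Apply Lemma~\ref{lem:grid} to the $e_t$ with $\gamma=2^{-b}$, and add $G$ to $R'$. Since $\log(4+L2^b)\ge b$, the contribution is $O(k+kL/b)\,\opt$. Finally, $kL/b\le2L/(\log(4+L)+b/k)$. \qed

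\subsection{Combining Different OFL Algorithms}\label{sec:combine}

Small constants for accurate predictions can be recovered by a standard switching argument; compare \cite{MNS12} and \cite[Section~4]{FGGPT25}.

\begin{proposition}\label{prop:combine}
Given online algorithms $A$ and $B$ and a number $\delta>0$, there is an online algorithm whose cost on every input is at most $\min\{(1+\delta)\,\mathrm{cost}(A),\ (1+1/\delta)\,\mathrm{cost}(B)\}$.
\end{proposition}

\begin{proof}
Simulate both algorithms, and let $A_t$ and $B_t$ be their costs after step $t$. At step $t$, follow $B$ if $B_t\le\delta A_t$, and follow $A$ otherwise. To follow an algorithm means to open all of its current facilities and copy its assignment of $v_t$. Let $s$ and $s'$ be the last steps at which $A$ and $B$ are followed, or $0$ if there is no such step. The total cost is at most $A_s+B_{s'}$. By the rule, $B_{s'}\le\delta A_{s'}\le\delta A_n$ and $A_s\le B_s/\delta\le B_n/\delta$.
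\end{proof}

Let $K=\eps=1$, $\delta\le1$, and let $B$ be \prof. If $A$ opens a site nearest to each prediction, the combination is deterministic, is $(1+\delta)$-consistent, and costs $O(\Phi_1/\delta)$. For uniform costs, we can instead take for $A$ the algorithm PredOFL, whose ratio is at most $3n\eta_\infty/\opt+2$ \cite[Section~3.2]{FGGPT25}. With $\delta=1$, the combination costs $O(\Phi_1)$ and has ratio at most $6n\eta_\infty/\opt+4$. This also improves the explicit bound $9n\eta_\infty/\opt+6$ in the main theorem of \cite{FGGPT25}.

\section{Lower Bound}\label{sec:lower}

We begin with a profile that has one center, of cost $f$, and pairs $(a_t,e_t)$ for $t=1,\dots,n$, where $n\ge1$. The indices are only labels, since the adversary chooses the order of arrival.

\begin{definition}[Ladder]
A \emph{ladder} of height $\ell\ge1$ consists of numbers $0=D_0<D_1<\dots<D_\ell$ and sets $E_1,\dots,E_\ell$ of requests such that, for $1\le i\le\ell$,
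\[
|E_i|\,D_i\ge f,\qquad\text{and every }t\in E_i\text{ has }D_{i-1}\le a_t<D_i\text{ and }e_t\ge D_{i-k}.
\]
Here $D_h=0$ for $h\le0$.
\end{definition}

The sets $E_i$ are disjoint. Informally, the requests of $E_i$ are numerous enough to force a facility at scale $D_i$. Their predictions see at most $k-1$ further rungs, which is as much as a list can disguise. The first lemma shows that $\Phi_k$ is large only if there is a tall ladder.

\begin{lemma}\label{lem:ladder}
Every one-center profile has a ladder whose height $\ell$ satisfies $\Phi_k\le3f\ell+3\sum_ta_t$.
\end{lemma}

\begin{proof}
We build the ladder from the bottom. Given $D_0,\dots,D_{i-1}$, call $t$ \emph{eligible for level $i$} if $a_t\ge D_{i-1}$ and $e_t\ge D_{i-k}$. If no request is eligible, stop and set $\ell=i-1$. Otherwise, let $E_i(D)$ be the set of eligible requests with $a_t\le D/2$, and put
\[
D_i=\min\{D>0:\ D\,|E_i(D)|\ge f\},\qquad E_i=E_i(D_i).
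\]
The minimum exists because $D|E_i(D)|$ is nondecreasing, right-continuous and unbounded, and tends to $0$ with $D$. The set $E_i$ is nonempty, and its members have $D_{i-1}\le a_t\le D_i/2<D_i$. In particular $D_i>D_{i-1}$, and the members of $E_i$ are never eligible again. So the process stops and produces a ladder. Every request is eligible for level $1$, so $\ell\ge1$.

In \eqref{eq:phi}, take
\[
R=\{D_1,\dots,D_\ell\},\qquad R'=\{D_h:\ 1\le h\le\ell,\ k\text{ divides }h\}.
\]
These radii cost $f(|R|+k|R'|)\le2f\ell$. Set $D_{\ell+1}=\infty$. For a request $t$, let $i\in\{1,\dots,\ell+1\}$ be such that $D_{i-1}\le a_t<D_i$.

If $e_t<D_{i-k}$, then $i-k\ge1$. One of $i-k,\dots,i-1$ is a multiple of $k$, and so $\up{e_t}{R'}\le D_{i-1}\le a_t$.

Otherwise $t$ is eligible for level $i$. Then $i\le\ell$ and $\up{a_t}{R}\le D_i$, which is at most $2a_t$ unless $a_t<D_i/2$. Let $E_i'$ be the set of requests eligible for level $i$ with $a_t<D_i/2$. We have $E_i'\subseteq E_i(D)$ for all $D<D_i$ sufficiently close to $D_i$. The minimality of $D_i$ gives $D|E_i'|<f$ for these $D$, and hence $D_i|E_i'|\le f$.

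Altogether, $\sum_t\min\{\up{a_t}{R},\up{e_t}{R'}\}\le2\sum_ta_t+f\ell$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:hard}
Suppose that a one-center profile has a ladder of height $\ell$. There is a distribution over instances with this profile, all in the same metric space, on which every online algorithm has expected cost at least $\max\{f\ell/2,\ \sum_ta_t\}$. The reference solution is optimal.

If all $a_t\le f$, the same lower bound holds for uniform opening cost $f$. The reference solution then costs at most $2\,\opt$, and it is optimal if some $a_t=0$.
\end{lemma}

\begin{proof}
\textbf{Metric Space.}
Let $\Sigma$ be the set of positive numbers among the $a_t$, $e_t$ and $D_i$. A point is a map $x:\Sigma\to\{0,1,*_1,\dots,*_n\}$. The distance between distinct points is the largest $s\in\Sigma$ at which they differ. This is an ultrametric. In the first version of the lemma the sites are the maps with values in $\{0,1\}$. In the second version every point is a site. All sites cost $f$.

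Let $\beta_1,\dots,\beta_\ell$ be independent uniform bits. The center $c$ has $c(D_i)=\beta_i$ for $1\le i\le\ell$, and is $0$ at all other coordinates. Let $c[t,r]$ be obtained from $c$ by writing $*_t$ in every coordinate $s\le r$. For $r\in\Sigma\cup\{0\}$ we have $d(c,c[t,r])=r$.

\head{Demand Sequence.}
Let $v_t=c[t,a_t]$. The requests arrive in rounds $i=\ell,\ell-1,\dots,1$, where round $i$ consists of $E_i$. All other requests arrive after round $1$. If $t\in E_i$, then $a_t\ge D_{i-1}$, so $v_t$ depends only on $\beta_i,\dots,\beta_\ell$.

\head{Prediction Sequence.}
A request that belongs to no $E_i$ gets the list $\{c[t,e_t]\}$. For $t\in E_i$, let $W_t$ be the set of points obtained from $c[t,e_t]$ by writing arbitrary bits in the coordinates $D_h$ with $1\le h\le i-1$ and $D_h>e_t$. Since $e_t\ge D_{i-k}$, there are at most $k-1$ such coordinates. Hence $|W_t|\le2^{k-1}\le K/\eps$. The set $W_t$ depends only on $\beta_i,\dots,\beta_\ell$.

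Let $P_t$ be a uniformly random subset of $W_t$ of size $\min\{K,|W_t|\}$, drawn with fresh randomness. For every fixed $c$, the lists are independent, and $P_t$ contains $c[t,e_t]$ with probability at least $\eps$. So \eqref{eq:promise} holds. When $\eps=1$ we have $P_t=W_t$, and $d(c,P_t)$ is exactly $e_t$.

\head{Optimal Cost.}
The reference solution costs $f+\sum_ta_t$. For $a_t>0$, let $V_t=\{x:d(x,v_t)<a_t\}$. A point of $V_t$ agrees with $c$ above coordinate $a_t$ and has the symbol $*_t$ at that coordinate. The sets $V_t$ are therefore disjoint, and their points are at distance $a_t$ from $c$. Demand $t$ pays at least $a_t$ unless a facility is opened in $V_t$.

In the first version no $V_t$ contains a site. So every solution costs at least $f+\sum_ta_t$.

In the second version a facility in $V_t$ costs $f\ge a_t$. So every solution costs at least $\max\{f,\sum_ta_t\}$. Suppose in addition that some demand is located at $c$. A solution with a facility outside all the $V_t$ pays a further $f$ for it. In any other solution, the demand at $c$ is served from some $V_t$ and pays $a_t$. This replaces the facility in $V_t$ in our count of $\sum_ta_t$, and again leaves a further $f$. In both cases the cost is at least $f+\sum_ta_t$.

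In particular, in both versions the algorithm pays at least $\sum_ta_t$.

\head{Algorithm's Cost.}
Let $U_i=\{x:d(x,c)<D_i\}$ for $0\le i\le\ell$, so that $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_\ell$. The set $U_i$ depends only on $\beta_i,\dots,\beta_\ell$. Condition on these bits, on the lists up to the end of round $i$, and on the algorithm's coins. This fixes its behavior up to the end of round $i$. For $i\ge2$, the bit $\beta_{i-1}$ is still uniform. There are two cases.
\begin{enumerate}
\item No facility lies in $U_i$ at the end of round $i$. The demands of $E_i$ lie in $U_i$, and in an ultrametric they are at distance at least $D_i$ from every point outside $U_i$. Their assignments cost at least $|E_i|D_i\ge f$.
\item Some facility lies in $U_i$ at the end of round $i$. Let $x$ be the first one opened. For $i\ge2$, membership in $U_{i-1}$ requires $x(D_{i-1})=\beta_{i-1}$, which has probability at most $1/2$. For $i=1$ it is impossible. So with probability at least $1/2$ the algorithm has paid $f$ for a facility in $U_i\setminus U_{i-1}$.
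\end{enumerate}
Thus the assignments of round $i$ and the facilities in $U_i\setminus U_{i-1}$ together have expected cost at least $f/2$. These costs are disjoint for different $i$, so $\E[\alg]\ge f\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For one center, Lemmas~\ref{lem:ladder} and~\ref{lem:hard} give
\[
\Phi_k\le3f\ell+3\sum_ta_t\le9\,\E[\alg].
\]
For several centers, construct one space for each center $c$, with opening cost $f_c$ and independent randomness. Place the spaces at a common mutual distance that exceeds their diameters and the cost of the reference solution, and present their request sequences one after another. The proof of Lemma~\ref{lem:hard} counts only the facilities and the demands of one space, and facilities elsewhere lie outside all of its sets $U_i$ and $V_t$. So the lower bounds add up. An optimal solution serves each space from within, so the claims about the reference solution also carry over. By averaging, some fixed choice of all the bits gives $\E[\alg]\ge\Phi_k/9$.
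\end{proof}

Finally, we apply Lemma~\ref{lem:hard} to a geometric ladder, to show that the closed form \eqref{eq:new} has the right dependence on $k$, $L$ and $b$. For $k=1$ this is essentially the lower bound of \cite{FGGPT25}.

\begin{corollary}\label{cor:tight}
Fix $K$, $\eps$ and $L,b\ge0$. Consider the instances with uniform costs and no outliers that satisfy $\nerr\,\eta_\infty\le2^L\opt$ and $\eta_1\le2^{-b}\opt$, with $n$ unrestricted. On this class every randomized algorithm has competitive ratio
\[
\Omega\!\left(k+\frac{L}{\log(4+L)+b/k}\right).
\]
\end{corollary}

\begin{proof}
Let $f=1$, and put
\[
\ell=\max\Big\{k,\ \Big\lfloor\frac{L}{\log(4+L)+b/k}\Big\rfloor\Big\},\qquad m=\lceil\ell\,2^{b/k}\rceil .
\]
For $1\le i\le\ell$, let $D_i=m^{i-\ell}$, and let $E_i$ consist of $m^{\ell-i}$ requests with $a_t=D_{i-1}$ and $e_t=D_{i-k}$. There are no other requests. This is a ladder, and $\sum_ta_t=(\ell-1)/m\le1$. The requests of $E_1$ have $a_t=0$. By the second part of Lemma~\ref{lem:hard}, the reference solution is optimal, $1\le\opt\le2$, and the ratio is at least $\ell/4$. This is the claimed order.

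It remains to check the two constraints. If $\ell=k$, all errors are zero. Otherwise $2\le\ell\le L/2$, and so $2\le m\le2\ell\,2^{b/k}\le L\,2^{b/k}$. Then $\nerr\le n\le m^\ell\le2^L$ and $\eta_\infty\le1$. Also $\eta_1\le\ell\,m^{-k}\le2^{-b}$.
\end{proof}

\end{document}
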